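# A Converse Circle Theorem: Nowhere Analytic Loci of Partition Function Zeros at Asymmetric First Order Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a converse to the circle theorem for low-temperature lattice systems in any dimension $d\ge2$. Every finite-range interaction that is odd under spin reversal, and is not merely a magnetic field, turns the Lee–Yang circle into a smooth but nowhere analytic curve. This holds for almost all values of its strength and of the even couplings up to a sufficiently large range. The expansion of the curve about the positive real axis diverges, and its coefficients grow like $(k!)^{1/(d-1)}$, with this exponent exact. No analytic arc carries a positive fraction of the zeros. The same conclusions hold almost everywhere on the asymmetric coexistence surfaces of the Blume–Capel model at low temperature and strong field.

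PACS numbers: 05.50.+q, 05.70.Fh, 64.60.-i, 75.10.Hk

---

The theorem of Lee and Yang [1] confines the zeros of a ferromagnetic Ising partition function to the unit circle. For two phases that are not related by symmetry, K.-C. Lee [2] derived power series for the zeros from the jumps in the derivatives of the free energy, and compared their first terms with the zeros of the Blume–Capel model. Biskup, Borgs, Chayes, Kleinwaks and Kotecký [3,4] made this picture rigorous at low temperature. They located the zeros, with exponentially small errors, on $C^2$ curves which are circles in the symmetric case and generically are not circles otherwise. To our knowledge it has remained open whether such a curve is analytic, and whether the series for it converges. The essential singularity of the free energy, proved by Isakov [5] and by Friedli and Pfister [6], does not decide this, since it is also present in the Ising model, whose locus is a perfect circle. The theorem proved here (1) replaces "not a circle" by "nowhere analytic"; (2) determines the exact order of divergence of the series; and (3) applies to every odd interaction of finite range.

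The proof rests on the fact that a droplet whose surface has area $n$ can have a volume of order $n^{d/(d-1)}$. The $n$th term in the low-temperature expansion of the locus is therefore a trigonometric polynomial of very high degree, unless the droplets of the two phases cancel. We show that they do not cancel, and that the high frequencies are felt at every point of the curve. Extremal droplets have been used in other problems by Prellberg and Owczarek and by Luo and Tian [7]. The passage from divergence for some parameters to divergence for almost all adapts an idea of Ilyashenko and Pérez-Marco [8].

Let us consider spins $s_x$ on a torus of $V=L^d$ sites. They take values in a finite set containing $0$ and $1$, and carry occupation numbers $m(s_x)\in\{0,1\}$, with $m(0)=0$ and $m(1)=1$. With $M=\sum_xm(s_x)$ and the block $B=\{-R,\dots,R\}^d$, $R\ge1$, we set

$$Z_L=\sum_s e^{hM}\prod_xW(s|_{x+B};\lambda).\tag{1}$$

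This is a polynomial of degree at most $V$ in $z=e^h=re^{i\theta}$. The weights are holomorphic in finitely many parameters $\lambda$, which range over a connected open set $\Omega\ni0$, and they are real for real $\lambda$. We assume that $W=1$ on the uniform patterns $0$ and $1$. On every other pattern we assume that $|W|\le\varepsilon$ in $\Omega$ and that $W=0$ at $\lambda=0$.

For Ising spins $\sigma_x=\pm1$, let $S$ be the set of up spins and $|\partial S|$ the number of broken bonds. We give $S$ the weight

$$u^{|\partial S|}e^{h|S|}\exp\Big[wE(S)+\sum_iw_iE_i(S)\Big].\tag{2}$$

Here $E$ is odd under spin reversal and the $E_i$ are even. Each is a translation-invariant sum of local terms vanishing on the two uniform configurations, a normalization which only removes a constant and a magnetic field. For finite $S$ we can write $E(S)=\sum_{Y\subset S}J_Y$ with translation-invariant $J_Y$. Thus a nonzero $E$ has $E(A)\neq0$ for some finite set $A$, and its value on a large cube $Q$ of side $\ell$ is a polynomial in $\ell$. We treat three families.

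(A) The model (2) with $E(Q)\ne0$ for large cubes. No even terms are needed. An example is $E=\sum_x(\sigma_x\sigma_{x+\hat e_1}\sigma_{x+\hat e_2}-\sigma_x)$, for which $E(Q)=4\ell^{d-2}$.

(B) The model (2) with an arbitrary $E\ne0$. Here the $E_i$ span the even interactions that fit in $B$, and $R$ is large enough in terms of $E$.

(C) The Blume–Capel model, with $s_x\in\{0,\pm1\}$ and energy $\frac J2\sum_{\langle xy\rangle}(s_x-s_y)^2+\Delta\sum s_x^2-H\sum s_x$. The zeros are taken in the complex crystal field $\Delta$, as in Figs. 3C and 3D of [2]. We put $m=s^2$, $h=\beta(H-\Delta)$, $u=e^{-\beta J/2}$ and $w=e^{-2\beta H}$.

Sharing each bond equally among the blocks that contain it brings all three to the form (1). The parameters $\lambda$ are a fixed root of $u$, together with $w$ and the $w_i$. In (A) and (B) the latter may range over any bounded box, provided $u$ is small enough. In (C) both $u$ and $w$ are small.

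**Theorem.** *Let $\kappa=1/(d-1)$, and let $\varepsilon$ be small enough in terms of $d$, $R$ and the number of spin values.*

*(i) For real $\lambda\in\Omega$, all zeros of $Z_L$ lie within $O(e^{-cL})$ of a closed $C^\infty$ curve $\ln r=X(\theta)$. The Taylor coefficients of $X$ at any point satisfy*

$$|c_k|\le(12k^\kappa)^k,\qquad k\ge1.\tag{3}$$

*(ii) In each of the families (A), (B), (C), for almost all real $\lambda\in\Omega$,*

$$\limsup_{k\to\infty}\frac{\ln|c_k|}{k\ln k}=\kappa\tag{4}$$

*at $\theta=0$ and at almost every other $\theta$. The curve is then nowhere analytic, and only $o(V)$ zeros come within $o(1)$ of any given compact analytic arc.*

The main result is (ii). Part (i) refines the constructions of [4–6], and we derive it because we need (3) for complex $\lambda$. Below, $C$ and $c$ denote positive constants whose values may change from line to line.

We first construct the curve. Call $x$ irregular if the pattern on $x+B$ is not uniformly $0$ or $1$. A contour $\gamma$ is a connected component of irregular sites together with its spins. It has $|\gamma|$ sites and covers or encloses $\operatorname{vol}\gamma$ sites, with $(\operatorname{vol}\gamma)^{1-1/d}\le|\gamma|$. As usual [4,6], the partition function $Z_q(\Lambda)$ with boundary condition $q=0,1$ is $e^{qh|\Lambda|}$ times that of a gas of contours with weights

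$$K(\gamma)=K_0(\gamma)\,Z_{1-q}(I)/Z_q(I).$$

Here $I$ is the part of the interior occupied by the other phase, and $|K_0(\gamma)|\le(e\varepsilon)^{|\gamma|}$ for $|\mathrm{Re}\,h|\le1$.

Call $\gamma$ stable if $|K(\gamma)|\le e^{-\tau|\gamma|}$. For a translation-invariant gas of stable contours and large $\tau$, the cluster expansion gives the following facts (see Lemma 1.1 of [6]). The pressure is holomorphic in the weights and has modulus at most $e^{-\tau/2}$. The logarithm of the partition function differs from $|\Lambda|$ times the pressure by at most $|\partial\Lambda|$. Deleting contours that have at least $k$ sites changes the pressure by at most $e^{-\tau k/2}$.

Let $p_q^j$ be $qh$ plus the pressure of the contours with $\operatorname{vol}\gamma\le j$. Put $F_j=p_1^j-p_0^j$ and $\delta_j=j^{-1/d}/2$. We construct functions $\chi_j(\zeta)$, holomorphic in $\zeta$ and $\lambda$ for $|\mathrm{Re}\,\zeta|<\delta_{j+1}$, such that at $h=\chi_j(\zeta)$ all these contours are stable and $F_j(h)=\zeta$. This implies $|\chi_j-\zeta|\le2e^{-\tau/2}$, and hence $|\mathrm{Re}\,h|\le1$.

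Start from $\chi_0=\zeta$. At $h=\chi_{j-1}(\zeta)$, the interior of a contour of volume $j$ holds only smaller contours, so

$$|K(\gamma)|\le(e\varepsilon)^{|\gamma|}e^{j\delta_j+C|\gamma|}\le(C\varepsilon)^{|\gamma|}.$$

This contour is therefore stable, with $e^{-\tau}=C\varepsilon$. Consequently $g_j(\zeta)=F_j(\chi_{j-1}(\zeta))-\zeta$ is holomorphic for $|\mathrm{Re}\,\zeta|<\delta_j$, and

$$|g_j|\le2\exp(-\tau j^{1-1/d}/2)<(\delta_j-\delta_{j+1})/4$$

for all $j$ when $\tau$ is large. For $|\mathrm{Re}\,\zeta|<\delta_{j+1}$, Rouché's theorem gives a unique solution $\zeta'$ of $\zeta'+g_j(\zeta')=\zeta$ within $(\delta_j-\delta_{j+1})/2$ of $\zeta$. It is holomorphic in $\zeta$ and $\lambda$, and we set $\chi_j(\zeta)=\chi_{j-1}(\zeta')$. Cauchy's estimate gives $|\chi_{j-1}'|\le Cj^2$ between $\zeta$ and $\zeta'$, whence

$$|\chi_j-\chi_{j-1}|\le\exp(-\tau j^{1-1/d}/3).\tag{5}$$

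For real $\phi$ the limit $\chi(\phi)=\lim_j\chi_j(i\phi)$ thus exists and is holomorphic in $\lambda$, and $\chi-i\phi$ has period $2\pi$. Define $\xi$ and $\vartheta$ by $\chi(\pm\phi)=\xi(\phi)\pm i\vartheta(\phi)$. Both are real when $\lambda$ is real. We apply Cauchy's estimate to (5) on discs of radius $\delta_{j+1}$ and sum over $j$, using $j^{k/d}\le(k!)^\kappa\exp(j^{1-1/d})$. For large $\tau$ this gives

$$|\xi^{(k)}|,\ |(\vartheta-\phi)^{(k)}|\le\tfrac1{24}\,3^k(k!)^{1+\kappa},\qquad k\ge0.\tag{6}$$

The curve is defined by $X(\vartheta(\phi))=\xi(\phi)$. Its Taylor coefficients

$$c_k(\phi,\lambda)=\frac1{k!}\Big(\frac1{\vartheta'}\frac{\partial}{\partial\phi}\Big)^k\xi$$

make sense and are holomorphic throughout $\Omega$.

To bound $c_k$, truncate the Taylor series of $\xi$ and $\vartheta-\phi$ at degree $k$ and drop their constant terms. Since $i!\le k^{i-1}$ for $1\le i\le k$, both polynomials are bounded by $\varrho/4$ on the disc of radius $\varrho=1/(6k^\kappa)$. By Rouché's theorem the truncated $\vartheta$ can be inverted on a disc of radius $\varrho/2$. Cauchy's estimate then gives $|c_k|\le(2/\varrho)^k$, which is (3).

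The zeros follow from the two-phase formula of Borgs, Imbrie and Kotecký [9]. Take $h=\chi_V(\zeta)$ with $|\mathrm{Re}\,\zeta|\le1/V$, so that every contour of diameter less than $L/2$ is stable. Configurations with no longer contour contribute $e^{Vp_0^V}$ and $e^{Vp_1^V}$, each with relative error $O(e^{-cL})$. If the longer contours occupy $k\ge L/2$ sites, their weight is at most $(C\varepsilon)^k$, and the sum over the short ones is at most $C^k\max_q|e^{Vp_q^V}|$. Summing over the long contours gives

$$e^{-Vp_0^V}Z_L=1+e^{V\zeta}+O(e^{-cL}).$$

By Rouché's theorem and (5), $Z_L$ vanishes within $O(e^{-cL})$ of each of the points

$$h=\chi\big(\pi(2j-1)/V\big),\qquad j=1,\dots,V.\tag{7}$$

These give $V$ distinct zeros in $z$, so there are no others. This proves (i).

The Taylor series of $\xi$ and $\vartheta$ at $\phi=0$ are the two series of [2] for equal prefactors, and eliminating $\phi$ between them gives the series of $X$. By (3) this series is asymptotic. Keeping $k_*=\lfloor(12e|\theta|)^{1-d}\rfloor$ terms leaves an error of at most $e^{-k_*}$. For $w=0$ in (2), spin reversal makes every $F_j$ odd. Then $X\equiv0$, and the locus is the Lee–Yang circle.

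We now turn to (ii). Let $\Omega_0$ be a closed ball about $\lambda=0$ such that the ball of three times its radius lies in $\Omega$. It suffices to show that, for every $\phi$ and every $0<\kappa'<\kappa$, a bound

$$\max_{\Omega_0}|c_k(\phi,\cdot)|\le Ck^{\kappa'k}\quad\text{for all }k\ge1\tag{8}$$

is impossible.

Indeed, the functions $\psi_k=\ln\big[|c_k|/(12k^\kappa)^k\big]/(k\ln k)$ are plurisubharmonic in $\Omega$, and by (3) they are nonpositive. If (8) fails for every $\kappa'$, there is a subsequence with $\max_{\Omega_0}\psi_{k_i}\ge-2^{-i}$. The mean value inequality about a maximum point gives $\int_{\Omega_0}|\psi_{k_i}|\le C2^{-i}$. Hence $\sum_i\psi_{k_i}$ is plurisubharmonic and not identically $-\infty$. It is finite outside a pluripolar set, and such a set meets the real parameters in measure zero. Wherever the sum is finite, $\psi_{k_i}\to0$, which is (4). Taking $\phi=0$, and using Fubini's theorem for the other $\phi$, we obtain (4) as stated.

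The remaining assertions of (ii) follow from (4). Analyticity near one point would make the Taylor series converge at all points of an interval. At an accumulation point of the intersection of the locus with an analytic arc, the two curves have the same Taylor series, which therefore converges. The intersection is thus a closed null set of values of $\phi$, while the points (7) are equidistributed in $\phi$.

To exclude (8) we expand in $\lambda$. The weight of a contour vanishes at $\lambda=0$ to order at least $|\gamma|$. The Taylor series of $F_j$ therefore converges coefficientwise to the formal low-temperature series $F=p_1-p_0=h+O(\lambda)$, where $p_q=\lim|\Lambda|^{-1}\ln Z_q(\Lambda)$. Hence $F(\chi(\phi))=i\phi$ as a formal series. The equation

$$F(X+i\theta)+F(X-i\theta)=0\tag{9}$$

has a unique formal solution $X=\sum_\alpha P_\alpha(\theta)\lambda^\alpha$, whose coefficients are trigonometric polynomials. By uniqueness it satisfies $X(\vartheta(\phi))=\xi(\phi)$. Re-expanding about $\phi$, and using $\vartheta-\phi=O(\lambda)$, we obtain

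$$\frac{P_\alpha^{(k)}(\phi)}{k!}=[\lambda^\alpha]\sum_{l=k}^{k+|\alpha|}\binom lk c_l(\phi,\lambda)\,(\phi-\vartheta)^{l-k},\tag{10}$$

where $[\lambda^\alpha]$ extracts a Taylor coefficient.

Fix a large integer $\ell$. The cube $Q$ of side $\ell$ has volume $N=\ell^d$ and boundary $n=2d\ell^{d-1}$. Let $\Lambda$ be a cube of side $Cn$ centered at the origin. By a *droplet sum* we mean an expression, taken modulo $u^{n+1}$, of the form

$$Y=\sum_{\nu\ge0}\ \sum_{S_1,\dots,S_\nu}\ \sum_{\pm}\ t\;u^{\sum_i|\partial S_i|}\exp\Big(h\sum_i\pm|S_i|\Big).\tag{11}$$

The $S_i$ are nonempty subsets of $\Lambda$. Each $t$ depends on the list and its signs, and is a polynomial in $u$ with coefficients bounded by $\ell^{C(\nu+1)}$. Sums, products and $h$-derivatives of droplet sums are droplet sums, with a larger $C$. So is $1/Y$ when the empty list has $t=1$, because a list can be cut into sublists in at most $2^\nu$ ways.

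We shall verify the following property for each of the three families. For a fixed integer $b\ge0$ and every large $\ell$, some coefficient $P=P_\alpha$ with $|\alpha|=O(n)$ has the form

$$P=[u^n]\big(e^{bh}Y_++e^{-bh}Y_-\big)=\sum_{D=0}^{2(N+b)}y_D\,e^{(N+b-D)h},\qquad|y_0|\ge c,\tag{12}$$

where $h=i\theta$ and $Y_\pm$ are droplet sums. Let us first show that (12) excludes (8).

The degree in (12) is fixed by the Loomis–Whitney inequality [10],

$$|\partial S|\ge2\sum_{i=1}^d|\pi_iS|\ge2d\,|S|^{1-1/d},\tag{13}$$

where $\pi_i$ projects along the $i$th axis. It holds for any finite union of boxes, and its two ends are equal only for cubes. We also need to count the sets that nearly saturate it. Their distance from a cube was studied in [11], but what we require is their number:

*For $0\le D\le CN$, the number of sets $S\subset\Lambda$ with $|\partial S|\le n$ and $|S|\ge N-D$ is at most*

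$$\exp\Big[C\big(\ell^{d-2}+\sqrt{\ell^{d-2}D}\,\big)\ln\ell\Big].\tag{14}$$

To prove this, cut $S$ into nonempty planar slices $T$ parallel to the first two axes. Let $\operatorname{def}T=|\partial T|-4\sqrt{|T|}$, the boundary being taken within the plane. Replace every slice by a solid square of the same area, with one corner on a common axis. This preserves the volume and does not increase the area of the faces between slices. Since $|S|\le N$, (13) gives $n\ge\sum_T\operatorname{def}T+2d|S|/\ell$, that is,

$$\sum_T\operatorname{def}T\le2dD/\ell.\tag{15}$$

Call a slice small if $\sqrt{|T|}\le\ell/d$. Let $\Sigma$ be the sum of $\sqrt{|T|}$ over the small slices, and let $S'$ be the union of the others. The projections $\pi_1$ and $\pi_2$ keep different slices disjoint, so

$$n\ge2\sum_i|\pi_iS'|+4\Sigma\ge\frac{2d}{\ell}\Big(N-D-\frac{\ell\Sigma}d\Big)+4\Sigma.$$

Thus $\Sigma\le dD/\ell$, and there are at most $d^2\ell^{d-2}+dD/\ell$ slices in all.

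Suppose that a slice meets $k_1$ rows and $k_2$ columns, and has $g$ gaps between consecutive runs in these rows and columns. Then $|\partial T|=2(k_1+k_2+g)$ and $|T|\le k_1k_2$, which give

$$2g\le\operatorname{def}T,\qquad k_1k_2-|T|\le|\partial T|\operatorname{def}T/8.$$

The slice is determined by the gaps in its rows and by the changes, from one row to the next, of the leftmost and rightmost occupied positions. We take these positions to be $\pm\infty$ in an empty row.

If the rightmost position decreases on going up one row, the last site of the lower row is the top of a vertical run. At most $g$ such sites fail to be highest in their columns. The remaining $k$ sites lie in distinct rows and columns. For each pair of them, the point in the row of the left one and the column of the right one is missing from $T$. Hence $k(k-1)/2\le k_1k_2-|T|$. The three other kinds of change are bounded in the same way.

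The slice is therefore specified by at most $C\big(1+\operatorname{def}T+\sqrt{|\partial T|\operatorname{def}T}\big)$ items, each with at most $\ell^C$ possible values. We sum over slices, using (15), the Cauchy–Schwarz inequality and $D/\ell\le C\sqrt{\ell^{d-2}D}$. This proves (14).

Now consider a list in (11) that contributes to $y_D$. It has $\sum|\partial S_i|\le n$ and $\sum|S_i|\ge N-D$. Let $S_1$ be the member with the largest boundary, and let the others have total boundary $j$. By (13), $|S_i|\le N(|\partial S_i|/n)^{1+\kappa}$, so

$$N-D\le N(|\partial S_1|/n)^\kappa\le N(1-\kappa j/n).$$

Hence $j=O(D/\ell)$. The other members have total volume at most $Nj/n\le(d-1)D$, and so $|S_1|\ge N-dD$. In particular, only a single cube, with $u=0$ in its factor $t$, contributes to $y_0$.

A set is determined by its boundary bonds, so the other members can be chosen in at most $\ell^{Cj}$ ways, and $\nu\le j+1$. It follows that $|y_D|$ is also bounded by an expression of the form (14). This has two consequences. First, $\sum_D|y_D|\le e^{Cn\ln\ell}$. Second, the function

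$$\Pi(t)=\sum_Dy_D\,e^{-D(i\phi+t)}$$

satisfies, on maximizing over $D$,

$$\ln|\Pi(t)|\le\Theta\Big(1+\frac1{\mathrm{Re}\,t}\Big)\quad\text{for }\mathrm{Re}\,t>0,\qquad\Theta=C\ell^{d-2}\ln^2\ell.\tag{16}$$

Suppose now that (8) holds. Choose $0<\eta<1/10$ with $\kappa'(d-1+\eta)<1-\eta$. Put $\delta=\ell^{\eta-1}$ and $k_*=\lceil e^2(N+b)\delta\rceil$, so that $k_*\ge|\alpha|$ for large $\ell$. Cauchy's estimate in $\lambda$, applied to (10), gives

$$|P^{(k)}(\phi)|/k!\le e^{Cn\ln\ell}\,\big[2(2k_*)^{\kappa'}\big]^k,\qquad k\le k_*.$$

By the choice of $\eta$, we have $2(2k_*)^{\kappa'}\delta\le1$ for large $\ell$. For $k>k_*$ we use instead $|P^{(k)}(\phi)|\le(N+b)^k\sum_D|y_D|$, together with $[(N+b)\delta]^k/k!\le e^{-k}$. Summing the Taylor series of $P$, we find

$$|P(\theta)|\le e^{Cn\ln\ell}\quad\text{for complex }|\theta-\phi|\le\delta.\tag{17}$$

We transport this bound to the top coefficient by the Phragmén–Lindelöf method. In the sector $|\arg t|\le\omega=\pi/[2(1+\eta)]$, the subharmonic function

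$$\Phi(t)=\ln|\Pi(t)|-\Theta-\Theta\,\mathrm{Re}(1/t)/\cos^2\omega$$

is nonpositive by (16). On the arc $|t|=\delta$ it is at most $-cN\delta$. This follows from (17), because $\Pi=e^{-(N+b)h}P$ at $h=i\phi+t$, and $N\delta=\ell^{d-1+\eta}$ is much larger than $n\ln\ell$. The maximum principle then gives, for $|t|\ge\delta$ in the sector,

$$\Phi(t)\le-cN\delta\;\mathrm{Re}\big[(\delta/t)^{1+\eta}\big].$$

The mean of $\Pi$ over the segment $\mathrm{Re}\,t=1$, $|\mathrm{Im}\,t|\le\pi$ is $y_0$, so $|\Pi|\ge|y_0|$ at some point of it. This segment lies strictly inside the sector, and therefore

$$\ln|y_0|\le C\Theta-cN\delta^{2+\eta}=C\ell^{d-2}\ln^2\ell-c\,\ell^{\,d-2+\eta+\eta^2}\longrightarrow-\infty.$$

This contradicts (12).

It remains to verify (12) in the three families. At $w=0$ each of them is symmetric, with $X=0$ and with $F$ equal to an odd function $f$. Write $G=\partial_wF|_{w=0}$, and let a subscript $e$ denote the even part in $h$. Differentiating (9) gives

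$$\partial_wX\big|_{w=0}=-G_e/f',\qquad h=i\theta.\tag{18}$$

With the $w_i$ set to zero, $f'$ and $G$ are differences of formal expectations of local observables in the two phases of the Ising model. By the linked cluster theorem, such an expectation is given modulo $u^{n+1}$ by

$$\langle O\rangle_0=\frac{\sum_{S\subset\Lambda}O(S)\,u^{|\partial S|}e^{h|S|}}{\sum_{S\subset\Lambda}u^{|\partial S|}e^{h|S|}},$$

and $\langle O\rangle_1$ is the same with $O(S^c)$ and $-h$. These are droplet sums. So are their $w$-derivatives at $w=0$ in the model (2), which insert factors $\pm E(S)$.

We write $\simeq$ for equality of the terms belonging to the empty list and to single cubes, with $u=0$ in $t$. Only these terms matter for $y_0$, and in products and quotients the cube terms are kept to first order. Summing over the translates of $Q$, we have

$$\langle O\rangle_0\simeq O(\emptyset)+u^ne^{Nh}\sum_Q\,[O(Q)-O(\emptyset)],$$

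and similarly in phase $1$. For the occupation number this gives

$$f'\simeq1-Nu^n(e^{Nh}+e^{-Nh}).$$

For a finite set $U$, let $\Gamma_U=\langle O\rangle_1-\langle O\rangle_0$, where $O$ is the indicator of $S\cap U=\emptyset$. If $N_U$ translates of $Q$ meet $U$ and $N_U'$ of them contain it, then

$$\Gamma_U/f'\simeq-1+u^n\big[(N_U-N)e^{Nh}+(N_U'-N)e^{-Nh}\big].\tag{19}$$

In family (A), oddness gives $E(Q^c)=-E(Q)$, so $G\simeq-E(Q)u^n(e^{Nh}+e^{-Nh})$. By (18), the coefficient of $u^nw$ in $X$ has the form (12) with $b=0$ and $y_0=E(Q)$. This is a nonzero polynomial in $\ell$, and so stays away from zero.

In the Blume–Capel model, the first order in $w$ comes from a single spin $-1$. Let $S$ be the set of spins $+1$. Replacing a spin $0$ that has $k$ neighbors in $S$ by $-1$ multiplies the weight by $we^hu^{2d+2k}$. Hence $u^{-2d}e^{-h}G$ is a droplet sum, and it is $\simeq\Gamma_U$, where $U$ consists of a site and its nearest neighbors. Here $N_U-N=n$. By (18) and (19), the coefficient of $u^{n+2d}w$ in $X$ has the form (12) with $b=1$ and $y_0=-n/2$.

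In family (B) we may assume that $E(Q)=0$ for all large cubes, since otherwise the argument for (A) applies. Then $G\simeq0$, and the $w$-derivative of every expectation is $\simeq0$. Choose a finite set $A$ with $E(A)\ne0$, and put $a=|\partial A|$ and $b=|A|$. Let $U$ be a cube containing $A$, its neighbors, and the support of every local term of $E$ that meets $A$. We take $R$ so large that $U$ fits in $B$.

As $E_1$ we choose the number of translates of $U$ on which $S$ coincides with the corresponding translate of $A$ or of $U\setminus A$. This interaction is even. Erasing an isolated copy of $A$, or of its reversal, changes the weight by a fixed factor. Therefore, at $w_1=0$,

$$\partial_{w_1}F=u^a\big[e^{bh+wE(A)}\,\Gamma_U+e^{-bh-wE(A)}\,\tilde\Gamma_U\big].$$

Here $\tilde\Gamma_U$ is defined like $\Gamma_U$, with the indicator of $U\subset S$, and at $w=0$ we have $\tilde\Gamma_U(h)=-\Gamma_U(-h)$.

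Equation (18) holds for all $w_1$, and we differentiate it at $w_1=0$. The term coming from the denominator contains the factor $G_e\simeq0$, and we are left with

$$u^{-a}\,\partial_{w_1}\partial_wX\simeq-E(A)\,\frac{e^{bh}\Gamma_U(h)+e^{-bh}\Gamma_U(-h)}{f'},$$

where $\simeq$ refers to the droplet sums multiplying $e^{\pm bh}$. By (19), the coefficient of $u^{n+a}ww_1$ in $X$ has the form (12) with $y_0=-E(A)(N_U-N)$. Since $N_U>N$, this stays away from zero, and the proof of the theorem is complete.

In conclusion, spin-reversal symmetry is responsible for the analyticity of the locus of zeros as well as for its circular shape. Once an odd interaction is present, the locus is typically nowhere analytic. The series for it proposed in [2] remains a valid asymptotic expansion, with an error of at most $\exp(-c|\theta|^{1-d})$ for small $\theta$, but it diverges with exactly the exponent $1/(d-1)$. The result is restricted to low temperatures and to almost all parameters. Some exceptional set is unavoidable, because it must contain the symmetric models. Our argument does not decide the question at a prescribed parameter value, such as the point studied numerically in [2].
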